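\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}
\title{Garbling Buys Only a Constant:\\ The Price of Transparency in Real Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
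\maketitle

\begin{abstract}
A sender watches Brownian evidence about a binary state, commits to a dynamic garbling of it, and chooses when a receiver acts. Garbling is known to be useless if stored evidence cannot be released too quickly, and sometimes strictly valuable if it can. We place no restriction on the garbling and show that \textit{its advantage is at most a universal constant}. For every policy, some fully transparent stopping rule delivers the same posteriors, each no later, with \(1/32\) of the probability. Transparency therefore earns a fixed share of the optimum for every nonnegative payoff and every form of impatience. In threshold persuasion with arbitrary discounting, the worst-case share is exactly \(2/e\). With an arbitrary additive delay cost, transparency retains \(1/e\) of the persuasion probability at no extra cost.
\end{abstract}

\section{Introduction}\label{sec:intro}

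A drug sponsor, a prosecutor, or a founder raising capital can gather evidence in two ways. She can gather it in the open, so that her only choice is when to stop. Or she can gather it in private, under a protocol that fixes what will be reported and when. The second way lets her pool good histories with mediocre ones, hold evidence back, and release it in summaries. How much does she lose if she must work in the open?

In static persuasion \citep{KG} the loss can be nearly total. If the receiver approves at beliefs above \(\bar P\), full revelation obtains only a fraction \(\bar P\) of the optimal approval probability. \citet{UW} point out that matters differ when evidence accumulates as a Brownian motion, because stopping then substitutes for pooling. They prove that, under convex delay costs, transparent stopping does as well as every \emph{clock-dominated} policy, meaning one whose public belief never runs ahead of a copy of the fully informed belief. They also show that the restriction has bite: a sender who waits and then quickly transmits a one-bit summary can beat every transparent rule. Such summaries are ordinary. A blinded trial with a pass-or-fail report is one. So the comparison between transparency and \emph{all} garblings remains to be made.

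We make it. Our main result, Theorem~\ref{thm:main}, takes an arbitrary policy and constructs a transparent rule that stops with probability \(1/32\) and, conditional on stopping, produces the same distribution of posteriors, each at a weakly earlier date. The construction does not depend on preferences. Hence transparency earns at least \(1/32\) of the unrestricted optimum for every nonnegative payoff that falls with delay. The payoff may depend on the belief in any way, discounting may take any shape, and different beliefs may carry different deadlines. The constant does not depend on the prior or on the precision of the evidence.

The difficulty is that a transparent sender can induce a belief only when the evidence actually visits it, and a path stopped at one belief cannot go on to another. A garbling may call for many beliefs at many dates, some of them exponentially unlikely, and all must be served at once. We move each outcome slightly earlier, by an amount matched to its rarity, and show that the total demand on any date and belief is at most \(32\) times the supply of paths.

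For the threshold problem that motivates the model, we find the exact constant. Stopping when the belief first reaches the threshold persuades, by every date, with at least \(2/e\approx0.736\) of the probability achieved by any garbling. The bound is sharp for every prior and threshold (Theorem~\ref{thm:sharp}). When delay carries an additive cost, the sender must also decide when to give up. For every policy we construct a transparent rule that is stochastically no longer and persuades, by every date, with at least \(1/e\) of the probability (Theorem~\ref{thm:cost}). This covers the threshold problem of \citet{UW} with neither clock domination nor convexity.

\S\ref{sec:model} sets up the model, and \S\ref{sec:outcomes} describes the outcomes of garbling and of transparency. \S\ref{sec:main} states the main theorem, \S\ref{sec:threshold} treats threshold persuasion, and \S\ref{sec:general} returns to general payoffs under additive costs. The appendix contains the proofs.

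\subsection{Related Work}

The closest paper is \citet{UW}, whose model we use. Their bound on expected duration covers all garblings when the cost is linear, while their theorem for convex costs requires clock domination. \citet{ABSS} study a discrete-time threshold problem with a privately learning sender and decreasing weights on the approval date. They show that optimal policies pool intervals of beliefs, and that transparency is optimal for a random walk when the sender is impatient enough. Theorem~\ref{thm:sharp} addresses the Brownian version of their objective for all weights. These papers give conditions under which transparency loses nothing. We know of no earlier bound on the loss when the conditions fail.

Persuasion by stopping public evidence goes back to \citet{BC} and \citet{HO}. \citet{MS} show that, with two states, stopping implements every distribution of posteriors that averages to the prior. The whole value of garbling therefore lies in timing.

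Our characterization of transparent outcomes is the theorem of \citet{Rost}, applied to date and evidence jointly; see \citet{YY} for that theorem's place in information design. The factor \(e\) in the threshold results comes from a variant of the inequality of \citet{Grunbaum} for log-concave distributions. A similar factor appears in tail bounds derived from convex comparisons \citep{Bentkus}. Discarding the lowest paths to match a given survival function is the construction of \citet{Anulova}.

\section{Model}\label{sec:model}

The state is \(h\) or \(\ell\), and the common prior on \(h\) is \(p_0\in(0,1)\). Write \(\Pp^h\) and \(\Pp^\ell\) for the conditional laws and \(\Pp\) for their mixture. The evidence is a Brownian motion whose drift depends on the state. After centering the drift and changing the units of time and evidence,
\[
X_t=B_t+t\ \text{ in state }h,\qquad X_t=B_t-t\ \text{ in state }\ell,
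\]
with \(B\) a standard Brownian motion. Our results do not depend on units, so they hold for every signal-to-noise ratio. The sender's filtration may contain randomization devices. Throughout, it satisfies the standing assumption of \citet{UW}, which rules out foresight and outside information about the state.

\begin{assumption}\label{ass:evidence}
The filtration \(\F=(\calF_t)\) satisfies the usual conditions and contains the augmented natural filtration \(\F^X\) of \(X\). Under \(\Pp^\ell\), \(X_t+t\) is an \(\F\)-Brownian motion, and \(\mathrm d\Pp^h/\mathrm d\Pp^\ell=e^{2X_t}\) on \(\calF_t\).
\end{assumption}

Define
\[
g(x)\coloneqq p_0e^x+(1-p_0)e^{-x},\qquad
\pi(x)\coloneqq\frac{p_0e^x}{g(x)},\qquad
k_t(x)\coloneqq\frac{1}{\sqrt{2\uppi t}}\exp\Big(-\frac{x^2}{2t}-\frac t2\Big),
\]
where \(\uppi=3.14\ldots\), and set \(k_t\coloneqq0\) for \(t\le0\). The sender's posterior is \(P_t=\pi(X_t)\). For \(s<t\), the conditional density of \(X_t\) given \(\calF_s\) under \(\Pp\) is
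\begin{equation}\label{eq:transition}
x\mapsto k_{t-s}(x-X_s)\,\frac{g(x)}{g(X_s)}.
\end{equation}

A \textit{public policy} is a subfiltration \(\G=(\calG_t)\) of \(\F\) satisfying the usual conditions, together with an almost surely finite \(\G\)-stopping time \(\tau\). We impose nothing else. The receiver acts at \(\tau\) on the posterior
\[
\widehat P_\tau\coloneqq\Pp(h\mid\calG_\tau)=\E[P_\tau\mid\calG_\tau]\in(0,1).
\]
A \textit{transparent rule} \(\rho\) is a randomized stopping time of the evidence, that is, an \(\F^X\)-stopping time selected measurably by an independent draw at date zero. The receiver sees \(X\) and acts on \(P_\rho\). We allow \(\rho=\infty\), and call the rule \textit{finite} if this has probability zero.

\section{Garbled and Transparent Outcomes}\label{sec:outcomes}

\subsection{Three Limits on Garbling}

Fix a public policy. Let \(Y\coloneqq\pi^{-1}(\widehat P_\tau)\) be the evidence level that would induce the same belief under transparency. The policy's \textit{outcome measure} is
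\[
n(\mathrm ds,\mathrm dy)\coloneqq\Pp(\tau\in\mathrm ds,\,Y\in\mathrm dy)/g(y).
\]
Put \(r(v)\coloneqq(v^2-1)/2\) and \(L_t(x)\coloneqq\int_0^tk_u(x)\dd u\), so that \(L_t=0\) for \(t\le0\).

\begin{lemma}\label{lem:limits}
The outcome measure of every public policy satisfies
\begin{align}
\int e^{y}\dd n=\int e^{-y}\dd n&=1,\label{eq:T0}\\
\int e^{vy-r(v)s}\,n(\mathrm ds,\mathrm dy)&\le1 &&\text{for }|v|\ge1,\label{eq:T1}\\
\int L_{t-s}(x-y)\,n(\mathrm ds,\mathrm dy)&\le L_t(x) &&\text{for }t>0,\ x\in\R.\label{eq:T2}
\end{align}
\end{lemma}

The first limit is Bayes' rule. The second says that a garbling cannot often produce strong beliefs early. For the third, imagine restarting the evidence from \(Y\) at date \(\tau\). By date \(t\), the restarted process spends no more expected time near \(x\) than the original one. The proof of the main theorem uses nothing else about the policy.

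\subsection{What Transparency Can Produce}

\begin{lemma}\label{lem:rost}
Let \(m\) be a measure on \([0,\infty)\times\R\) such that
\begin{equation}\label{eq:supply}
\int k_{t-u}(x-y)\,m(\mathrm du,\mathrm dy)\le k_t(x)\qquad\text{for }t>0,\ x\in\R.
\end{equation}
Then some transparent rule satisfies \(\Pp(\rho\in\mathrm du,\,X_\rho\in\mathrm dy)=g(y)\,m(\mathrm du,\mathrm dy)\) on \([0,\infty)\times\R\).
\end{lemma}

The right side of \eqref{eq:supply} is the supply of paths at \((t,x)\). The left side counts those that would have arrived there had they not been stopped. Notice that \eqref{eq:T2} is \eqref{eq:supply} integrated over dates. Transparency must respect the supply constraint at each date, whereas garbling is only guaranteed to respect it cumulatively.

\section{Main Result}\label{sec:main}

\subsection{Garbling Buys Only a Constant}

\begin{definition}
An \textit{impatient payoff} is a Borel function \(F\colon[0,\infty)\times(0,1)\to[0,\infty)\) that is nonincreasing in its first argument, the date.
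\end{definition}

Examples include any nonnegative function of the belief multiplied by any discount function, with or without a deadline. Let \(V_F^{\mathrm{all}}\) be the supremum of \(\E[F(\tau,\widehat P_\tau)]\) over public policies, and let \(V_F^0\) be the supremum of \(\E[F(\rho,P_\rho)]\) over finite transparent rules.

\begin{theorem}\label{thm:main}
For every public policy \((\G,\tau)\), there are a random date \(U\le\tau\), defined on an extension of the probability space, and a transparent rule \(\rho\) such that
\begin{equation}\label{eq:main}
\Pp\big(\rho<\infty,\ (\rho,P_\rho)\in\cdot\,\big)=\frac1{32}\,\Pp\big((U,\widehat P_\tau)\in\cdot\,\big).
\end{equation}
Consequently, for every prior and every impatient payoff \(F\),
\[
V_F^0\le V_F^{\mathrm{all}}\le32\,V_F^0 .
\]
\end{theorem}

One rule serves all impatient payoffs at once, so the guarantee extends to the receiver and to any third party whose payoff has this form. Because \eqref{eq:main} is an identity between measures, it also covers payoffs concentrated on very rare outcomes. We have not optimized the constant. Theorem~\ref{thm:sharp} shows that it cannot be lowered below \(e/2\).

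\paragraph{Proof sketch.} Call an outcome \((s,y)\) \emph{ordinary} if \(|y|\le s+\sqrt s\). In the state that \(y\) favors, the evidence then reaches \(y\) by date \(s\) with probability above \(0.15\). We move such an outcome to the date of a first visit to \(y\), conditioned to occur by \(s\). The remaining outcomes are \emph{extreme}, and their rarity is measured by the exponent \((|y|-s)^2/2s\). We spread each of them over the earlier dates at which this exponent is larger by at most \(1/4\).

Now fix \((t,x)\) and ask how much of the supply there is used by the relocated outcomes. Ordinary outcomes are controlled by \eqref{eq:T0}. Extreme outcomes away from the line joining the origin to \((t,x)\) are controlled by \eqref{eq:T0} and \eqref{eq:T1}. Extreme outcomes near that line have all been spread over windows of comparable length. For them, the constraint at a single date becomes a cumulative one, which is controlled by \eqref{eq:T2}. The three bounds sum to less than \(32\), and Lemma~\ref{lem:rost} supplies the rule.

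\subsection{Why Impatience and Continuity Matter}

Without monotonicity in time there is no constant. Let \(F\) equal one at a single point \((T,\bar P)\) with \(T>0\) and \(\bar P>p_0\), and zero elsewhere. Every transparent rule earns zero, because \(P_T\) has no atoms. A sender who reports at \(T\) whether \(X_T\) exceeds a suitable cutoff earns a positive amount.

Nor is there a constant when evidence jumps. Suppose that conclusive good news arrives at a Poisson rate in state \(h\), and let \(F=\1_{\{p\ge\bar P\}}\) with \(\bar P>p_0\). Transparency persuades with probability at most \(p_0\). By waiting and then pooling, the sender approaches \(p_0/\bar P\). The ratio \(\bar P\) can be arbitrarily small.

\section{Threshold Persuasion}\label{sec:threshold}

Suppose that the receiver approves if and only if her belief is at least \(\bar P\in(p_0,1)\). Let \(H\coloneqq\inf\{t\colon P_t=\bar P\}\). For a public policy, write
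\[
a(t)\coloneqq\Pp(\tau\le t,\ \widehat P_\tau\ge\bar P)
\]
for the probability of approval by date \(t\).

\subsection{Discounting and Deadlines}

\begin{theorem}\label{thm:sharp}
For every public policy and every \(t\ge0\),
\[
\Pp(H\le t)\ge\frac2e\,a(t).
\]
For each \(p_0<\bar P\), the constant \(2/e\) cannot be increased.
\end{theorem}

Every discount function is a mixture of deadlines. Hence \(V_F^0\ge(2/e)V_F^{\mathrm{all}}\) whenever \(F(t,p)=w(t)\1_{\{p\ge\bar P\}}\) with \(w\) nonnegative and nonincreasing. Mandatory transparency costs such a sender less than \(27\) percent of her value.

The worst case is a very short deadline. The density of the final evidence is then nearly exponential around the threshold. Pooling multiplies the mass above the threshold by \(e\). Stopping multiplies it by \(2\), because half of the paths that touch the threshold would have fallen back.

\subsection{Delay Costs}

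The rule \(H\) never gives up, so it is a poor choice when every unit of time must be paid for. The next result also controls the duration.

\begin{theorem}\label{thm:cost}
For every public policy there is a finite transparent rule \(\rho\) such that, for every \(t\ge0\),
\[
\Pp(\rho>t)\le\Pp(\tau>t)\qquad\text{and}\qquad\Pp(\rho\le t,\ P_\rho\ge\bar P)\ge\frac1e\,a(t).
\]
\end{theorem}

Thus, for every nonincreasing \(w\ge0\) and every nondecreasing cost \(c\ge0\),
\[
\E\big[e\,w(\rho)\1_{\{P_\rho\ge\bar P\}}-c(\rho)\big]\ge\E\big[w(\tau)\1_{\{\widehat P_\tau\ge\bar P\}}-c(\tau)\big].
\]
Multiplying the prize by \(e\) compensates the sender for losing every garbling, whatever her cost of time. The best constant in Theorem~\ref{thm:cost} lies between \(1/e\) and \(2/e\). We do not determine it.

\section{General Payoffs with Delay Costs}\label{sec:general}

Theorem~\ref{thm:main} also yields a guarantee for bounded payoffs under arbitrary additive costs.

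\begin{corollary}\label{cor:general}
For every public policy there is a finite transparent rule \(\rho\) with \(\Pp(\rho>t)\le\Pp(\tau>t)\) for all \(t\) such that, for every impatient payoff \(F\le1\),
\[
\E[F(\rho,P_\rho)]\ge\tfrac1{64}\big(\E[F(\tau,\widehat P_\tau)]\big)^2.
\]
\end{corollary}

We do not know whether the square can be removed. When the cost is convex and satisfies a doubling condition, as every power cost \(t^\alpha\) with \(\alpha\ge1\) does, standard martingale inequalities place the whole loss on the cost side.

\begin{proposition}\label{prop:moderate}
Let \(c\) be convex and nondecreasing, with \(c(0)=0\) and \(c(2t)\le Mc(t)\) for all \(t\). There is a constant \(C\), depending only on \(M\) and \(p_0\), such that \(\E[c(\rho)]\le C\,\E[c(\tau)]\) for every public policy and every finite transparent rule \(\rho\) for which \(P_\rho\) and \(\widehat P_\tau\) have the same law.
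\end{proposition}

Such a rule always exists, by Skorokhod embedding \citep{MS}.

\appendix

\section{Proofs}

For \(\varphi\ge0\), write \(K_t\varphi(y)\coloneqq\int k_t(x-y)\varphi(x)\dd x\) for \(t>0\), and \(K_0\varphi\coloneqq\varphi\). By \eqref{eq:transition},
\begin{equation}\label{eq:mart}
\E\Big[\frac{\varphi(X_t)}{g(X_t)}\,\Big|\,\calF_s\Big]=\frac{K_{t-s}\varphi(X_s)}{g(X_s)}\qquad\text{for }s\le t.
\end{equation}

\subsection{Proof of Lemma \ref{lem:limits}}

\begin{proof}
By Bayes' rule, \(e^yn\) and \(e^{-y}n\) are the laws of \((\tau,Y)\) under \(\Pp^h\) and \(\Pp^\ell\). This is \eqref{eq:T0}.

Let \(\varphi\ge0\) have at most exponential growth and be a supremum of linear combinations of \(e^y\) and \(e^{-y}\). Such a combination, divided by \(g(y)\), is affine in \(\pi(y)\). So \(\varphi(y)/g(y)\) is a convex function of \(\pi(y)\). The same holds for every translate of \(\varphi\), and hence for \(K_u\varphi\). Apply Jensen's inequality conditionally on \(\calG_\tau\), and then optional sampling to the continuous martingale \eqref{eq:mart}:
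\begin{equation}\label{eq:jensen}
\int_{\{s\le t\}}K_{t-s}\varphi(y)\dd n
=\E\Big[\frac{K_{t-\tau}\varphi(Y)}{g(Y)};\tau\le t\Big]
\le\E\Big[\frac{K_{t-\tau}\varphi(X_\tau)}{g(X_\tau)};\tau\le t\Big]\le K_t\varphi(0).
\end{equation}

For \(|v|\ge1\), the function \(\varphi(y)=e^{vy}=e^{-y}(e^{2y})^{(v+1)/2}\) has the required form, because \(\lambda\mapsto\lambda^{(v+1)/2}\) is convex. Here \(K_u\varphi=e^{r(v)u}\varphi\). Dividing \eqref{eq:jensen} by \(e^{r(v)t}\) and letting \(t\to\infty\) gives \eqref{eq:T1}.

For \(x\ge0\), take \(\varphi(y)=2(\sinh(y-x))^+\). Then \(\tfrac12(\varphi''-\varphi)\) is the unit mass at \(x\). Since \(\partial_uk_u=\tfrac12(k_u''-k_u)\), we get \(\partial_uK_u\varphi(y)=k_u(x-y)\), so
\[
K_u\varphi(y)=\varphi(y)+L_u(x-y).
\]
As \(\varphi\ge0\) and \(\varphi(0)=0\), \eqref{eq:jensen} gives \eqref{eq:T2}. For \(x<0\), use \(2(\sinh(x-y))^+\).
\end{proof}

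\subsection{Proof of Lemma \ref{lem:rost}}

\begin{proof}
We use the following theorem of \citet{Rost}; see also \citet{Fitz}. Let a transient standard Markov process have potential kernel \(\mathcal U\) and initial law \(\mu_0\), with \(\mu_0\mathcal U\) \(\sigma\)-finite. If \(\mu_1\mathcal U\le\mu_0\mathcal U\), then there is a randomized stopping time such that the stopped process, on the event that the time is finite, has distribution \(\mu_1\).

Apply this to the space-time process \((t,X_t)\) under \(\Pp\), which is Feller and transient. Take \(\mu_0\) to be the unit mass at \((0,0)\) and \(\mu_1=g(y)m\). By \eqref{eq:transition}, the two potentials have Lebesgue densities \(g(x)k_t(x)\) and \(g(x)\int k_{t-u}(x-y)\dd m\). These are ordered by \eqref{eq:supply}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
We first assign to each outcome \((s,y)\) a probability distribution \(\theta_{s,y}\) on \([0,s]\). Since \(P_0=p_0\), we have \(Y=0\) on \(\{\tau=0\}\), so outcomes with \(s=0\) and \(y\ne0\) can be ignored.

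\medskip\noindent\textit{Ordinary outcomes: \(|y|\le s+\sqrt s\).} Let \(H_y\coloneqq\inf\{t\ge0\colon X_t=y\}\), and let \(\theta_{s,y}\) be the law of \(H_y\) under \(\Pp\), conditional on \(H_y\le s\).

\medskip\noindent\textit{Extreme outcomes: \(s>0\) and \(|y|>s+\sqrt s\).} For \(0<u<|y|\), put
\[
I(u)\coloneqq\frac{(|y|-u)^2}{2u},\qquad\text{so that}\qquad I'(u)=-r(y/u)<0.
\]
Here \(I(0+)=\infty\) and \(I(s)>1/2\). Define \(s'<s\) by \(I(s')=I(s)+1/4\), and let \(\theta_{s,y}\) have density \(4r(y/u)\) on \([s',s]\). Under this distribution, \(\delta(u)\coloneqq I(u)-I(s)\) is uniform on \([0,1/4]\).

The function \(1/I(u)=2u/(|y|-u)^2\) is convex, being a product of nonnegative increasing convex functions. Comparing it with its tangent at \(u\) gives \((s-u)r(y/u)/I(u)^2\le1/I(s)-1/I(u)\). Therefore
\begin{equation}\label{eq:lag}
r(y/u)(s-u)\le\delta(u)\frac{I(u)}{I(s)}\le\frac32\,\delta(u)\qquad\text{for }u\in[s',s].
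\end{equation}

Fix \(t>0\) and \(x\in\R\), and set
\[
R(u,y)\coloneqq\frac{k_{t-u}(x-y)}{k_t(x)},\qquad J(s,y)\coloneqq\int R(u,y)\,\theta_{s,y}(\mathrm du).
\]
The next three claims show that \(\int J\dd n\le32\). The construction and the limits \eqref{eq:T0}--\eqref{eq:T2} are symmetric under a change of sign, so assume \(x\ge0\). Put \(v\coloneqq x/t\) and, if \(v>1\), put \(\Delta\coloneqq75/(128\,r(v))\).

\begin{claim}\label{cl:ordinary}
For an ordinary outcome, \(J(s,y)\le6.31\,e^{|y|}\).
\end{claim}

Let \(\chi(\mathrm du)\coloneqq\Pp(H_y\in\mathrm du)/g(y)\). By the strong Markov property and \eqref{eq:transition}, the density of \(X_t\) on \(\{H_y<t\}\) is \(g(x)\int k_{t-u}(x-y)\chi(\mathrm du)\). This is at most \(g(x)k_t(x)\) for almost every \(x\), and then for every \(x\) by Fatou's lemma. Thus \(J(s,y)\le1/\chi([0,s])\). By Bayes' rule, \(e^{|y|}\chi\) is the law of \(H_y\) in the state that \(y\) favors. With \(\Phi\) the standard normal distribution function,
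\[
e^{|y|}\chi([0,s])\ge\Pp(B_s+s\ge|y|)\ge\Phi(-1)>1/6.31 .
\]

\begin{claim}\label{cl:extreme}
For an extreme outcome, \(J(s,y)\le e^{|y|}\) if \(v\le1\). If \(v>1\), then
\[
J(s,y)\le e^{|y|}+5.83\,e^{vy-r(v)s}+\frac{64}{9}\,\frac{r(v)\,L_{t+\Delta-s}(x-y)}{k_t(x)}.
\]
\end{claim}

Only dates \(u\in[s',s]\) with \(u<t\) contribute. For such a date, define
\[
z\coloneqq\frac{|y|-u}{\sqrt u}>1,\qquad d\coloneqq\frac{y-vu}{\sqrt u},\qquad\alpha\coloneqq\frac t{t-u}>1.
\]
Substituting \(x-y=v(t-u)-(y-vu)\) into the definition of \(k\) gives
\begin{equation}\label{eq:ratio}
R(u,y)=\underbrace{\sqrt\alpha\,e^{-(\alpha-1)d^2/2}}_{\eqqcolon\,\beta}\;e^{vy-r(v)u},
\qquad\text{where}\qquad vy-r(v)u=|y|+\frac{z^2-d^2}2 .
\end{equation}
If \(|d|\ge1\), then \(\beta\le1\), because \(\log\alpha\le\alpha-1\). If \(|d|\ge1/4\), then \(\beta\le\max_\alpha\sqrt\alpha\,e^{-(\alpha-1)/32}=4e^{-15/32}<2.51\).

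If \(y<0\) or \(v\le1\), then \(|d|\ge z\). Otherwise define \(\lambda>0\) by \(v-1=\lambda(y/u-1)\). Then \(d=(1-\lambda)z\). Moreover, \((v+1)/(y/u+1)\) lies between \(1\) and \(\lambda\), so
\begin{equation}\label{eq:rates}
r(v)/r(y/u)\ \text{ lies between }\lambda\text{ and }\lambda^2.
\end{equation}
We divide the dates \(u\) into three sets. The last two are empty unless \(y>0\) and \(v>1\).

\smallskip\noindent\textit{(i) \(|d|\ge z\).} By \eqref{eq:ratio}, \(R(u,y)\le e^{|y|}\). These dates contribute at most \(e^{|y|}\) to \(J\).

\smallskip\noindent\textit{(ii) \(1/4\le|d|<z\).} Here \(\lambda<2\), so \eqref{eq:lag} and \eqref{eq:rates} give \(r(v)(s-u)\le6\delta(u)\). Hence \(R(u,y)\le2.51\,e^{6\delta(u)}e^{vy-r(v)s}\). Since \(\delta\) is uniform on \([0,1/4]\), these dates contribute at most
\[
2.51\cdot\frac{e^{3/2}-1}{3/2}\cdot e^{vy-r(v)s}\le5.83\,e^{vy-r(v)s}.
\]

\noindent\textit{(iii) \(|d|<1/4\).} Since \(z>1\), we have \(3/4<\lambda<5/4\). By \eqref{eq:rates}, the density \(4r(y/u)\) is at most \(\frac{64}9r(v)\). By \eqref{eq:lag} and \eqref{eq:rates}, \(r(v)(s-u)\le\frac{25}{16}\cdot\frac38=\frac{75}{128}\), which means \(u\ge s-\Delta\). These dates contribute at most
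\[
\frac{64}9\,\frac{r(v)}{k_t(x)}\int_{s-\Delta}^\infty k_{t-u}(x-y)\dd u
=\frac{64}9\,\frac{r(v)\,L_{t+\Delta-s}(x-y)}{k_t(x)}.
\]
Adding the three contributions proves the claim.

\begin{claim}\label{cl:local}
If \(v>1\), then \(r(v)L_{t+\Delta}(x)\le e^{75/128}\,k_t(x)\).
\end{claim}

Write \(r_u\coloneqq r(x/u)\). Then \(\partial_u\log k_u(x)=r_u-1/(2u)\) and \(\partial_ur_u=-x^2/u^3\). For \(u\le t\) we have \(0<2r_u\le x^2/u^2\), so
\[
\partial_u\Big(\frac{k_u(x)}{r_u}\Big)=k_u(x)\Big(1-\frac1{2ur_u}+\frac{x^2}{u^3r_u^2}\Big)\ge k_u(x).
\]
Integrating over \((0,t]\) gives \(L_t(x)\le k_t(x)/r(v)\). For \(u\ge t\) we have \(\partial_u\log k_u(x)\le r(v)\), so
\[
L_{t+\Delta}(x)-L_t(x)\le k_t(x)\,\frac{e^{r(v)\Delta}-1}{r(v)}.
\]
The claim is the sum of these two bounds.

\medskip
Now integrate Claims~\ref{cl:ordinary} and~\ref{cl:extreme} against \(n\). By \eqref{eq:T0}, \(\int e^{|y|}\dd n\le2\). Using \eqref{eq:T1}, then \eqref{eq:T2} at date \(t+\Delta\), and Claim~\ref{cl:local},
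\[
\int J\dd n\le2\cdot6.31+5.83+\frac{64}9\,e^{75/128}\le12.62+5.83+12.78<32 .
\]

Given \((\tau,Y)\), draw \(U\) from \(\theta_{\tau,Y}\). Then \(U\le\tau\). The last display says that the measure
\[
m(\mathrm du,\mathrm dy)\coloneqq\frac{\Pp(U\in\mathrm du,\,Y\in\mathrm dy)}{32\,g(y)}
\]
satisfies \eqref{eq:supply}. Lemma~\ref{lem:rost} yields \eqref{eq:main}.

Finally, let \(F\) be impatient. As \(T\to\infty\), monotone convergence gives
\[
\E[F(\rho\wedge T,P_{\rho\wedge T})]\ge\E[F(\rho,P_\rho);\rho\le T]\ \longrightarrow\ \tfrac1{32}\E[F(U,\widehat P_\tau)]\ge\tfrac1{32}\E[F(\tau,\widehat P_\tau)].
\]
Hence \(V_F^{\mathrm{all}}\le32V_F^0\). Conditional on its initial draw, a finite transparent rule is a public policy, so \(V_F^0\le V_F^{\mathrm{all}}\).
\end{proof}

\subsection{Pooling versus Hitting}

Both threshold theorems rest on one inequality, which remains valid after low paths have been discarded. Put \(b\coloneqq\pi^{-1}(\bar P)>0\).

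\begin{lemma}\label{lem:pool}
Let \(j\ge0\), \(0<t_1<\dots<t_j<t\), and \(l_1,\dots,l_j\in[-\infty,\infty)\). Let \(\sigma\) be the first \(t_i\) at which \(X_{t_i}\le l_i\), with \(\sigma=\infty\) if there is none. Then there is \(p<\bar P\) such that
\[
\frac{\E[(P_t-p)^+;\,\sigma>t]}{\bar P-p}\le\frac e2\,\Pp(H\le t,\ H<\sigma).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:transition}, \(X_t-b\) has density \(g(b+z)f(z)\) on \(\{\sigma>t\}\), where \(f\) is obtained by alternately restricting to half-lines and convolving with kernels \(k\), ending with a convolution. Both operations preserve log-concavity \citep{Prekopa}. Thus \(f\) is positive and log-concave, and \(f(z)\le k_t(b+z)\).

Let \(p=\pi(b-d)\) with \(d>0\). The function \(g(b+z)(\pi(b+z)-p)/(\bar P-p)\) is a linear combination of \(e^z\) and \(e^{-z}\) that vanishes at \(z=-d\) and equals \(g(b)\) at \(z=0\). Hence
\begin{equation}\label{eq:poolside}
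\frac{\E[(P_t-p)^+;\,\sigma>t]}{\bar P-p}=g(b)\int\frac{(\sinh(z+d))^+}{\sinh d}\,f(z)\dd z.
\end{equation}

Next let \(\varphi(x)\coloneqq2\cosh(x-b)\1_{\{x>b\}}\). By symmetry, \(K_u\varphi(b)=\int k_u(z)\cosh z\dd z=1\) for every \(u>0\). The event \(\{X_t>b,\sigma>t\}\) is contained in \(\{H<t,H<\sigma\}\). So the strong Markov property at \(H\) and \eqref{eq:mart} give
\begin{equation}\label{eq:hitside}
2\int_0^\infty\cosh z\,f(z)\dd z\le\E\Big[\frac{\varphi(X_t)}{g(X_t)};H<t,\,H<\sigma\Big]=\frac{\Pp(H\le t,\ H<\sigma)}{g(b)},
\end{equation}
with equality when \(j=0\).

It therefore suffices to find \(d\) with \(\int\psi_df\ge0\), where
\[
\psi_d(z)\coloneqq e\cosh z\,\1_{\{z>0\}}-\frac{(\sinh(z+d))^+}{\sinh d}.
\]
For \(z>0\), \(\psi_d(z)=(e-1)\cosh z-\coth d\,\sinh z\). Define \(d_0\) by \((e-1)\tanh d_0=1\), and note that \(d_0<1\). For \(d\in(0,d_0)\), define \(z_d\) by \(\tanh z_d=(e-1)\tanh d\). Then \(\psi_d\ge0\) on \((0,z_d)\) and \(\psi_d\le0\) elsewhere.

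Let \(v(d)\coloneqq(\log f(0)-\log f(z_d))/z_d\). This function is continuous. It stays bounded as \(d\downarrow0\), because \(\log f\) is locally Lipschitz. It tends to infinity as \(d\uparrow d_0\), because \(z_d\to\infty\) and \(f\) has a Gaussian upper bound. So there is \(d\in(0,d_0)\) with \(d\,v(d)=1\). Fix it, and put \(v\coloneqq1/d>1\).

The function \(f(0)e^{-vz}\) agrees with \(f\) at \(0\) and at \(z_d\). By log-concavity, \(f(z)-f(0)e^{-vz}\) is nonnegative on \((0,z_d)\) and nonpositive elsewhere, as \(\psi_d\) is. Consequently,
\[
\int\psi_df\ge f(0)\int\psi_d(z)e^{-vz}\dd z
=\frac{f(0)}{v^2-1}\Big(ev-\frac{e^{vd}}{\sinh d}\Big)
=\frac{e\,f(0)}{v^2-1}\Big(\frac1d-\frac1{\sinh d}\Big)>0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

\begin{proof}
The event \(A_t\coloneqq\{\tau\le t,\widehat P_\tau\ge\bar P\}\) belongs to both \(\calG_\tau\) and \(\calF_t\). So \(\E[P_t;A_t]=\E[\widehat P_\tau;A_t]\ge\bar Pa(t)\), and
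\begin{equation}\label{eq:obey}
a(t)\le\frac{\E[(P_t-p)^+;A_t]}{\bar P-p}\qquad\text{for every }p<\bar P.
\end{equation}
Lemma~\ref{lem:pool} with \(j=0\) gives the inequality for \(t>0\). It is trivial at \(t=0\), where \(a(0)=0\).

For sharpness, fix \(\gamma\in(0,1)\), let \(T\downarrow0\), and put \(v\coloneqq b/T\). Consider the policy that is silent before \(T\), announces at \(T\) whether \(X_T>b-\gamma/v\), and stops. The density of \(X_T-b\) is \(g(b+z)f(z)\), where
\[
f(z)=k_T(b+z)=k_T(b)\,e^{-vz-z^2/2T}.
\]
The function \(g(b+z)(\pi(b+z)-\bar P)\) is a positive multiple of \(\sinh z\). So the favorable announcement persuades if \(\int_{-\gamma/v}^\infty\sinh z\,f(z)\dd z\ge0\). Substitute \(z=\zeta/v\), so that \(z^2/2T=\zeta^2T/2b^2\to0\). By dominated convergence,
\[
\frac{v^2}{k_T(b)}\int_{-\gamma/v}^\infty\sinh z\,f(z)\dd z\ \longrightarrow\ \int_{-\gamma}^\infty\zeta e^{-\zeta}\dd\zeta=(1-\gamma)e^\gamma>0.
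\]
Thus the announcement persuades for all small \(T\). The same substitution and the equality case of \eqref{eq:hitside} give
\[
a(T)\sim e^\gamma\,\frac{g(b)k_T(b)}v\qquad\text{and}\qquad\Pp(H\le T)\sim2\,\frac{g(b)k_T(b)}v .
\]
Hence \(\Pp(H\le T)/a(T)\to2e^{-\gamma}\). Now let \(\gamma\uparrow1\).
\end{proof}

\subsection{Proof of Theorem \ref{thm:cost}}

\begin{proof}
Let \(q\coloneqq\Pp(\widehat P_\tau\ge\bar P)\) and \(S(t)\coloneqq\Pp(\tau>t)\). If \(q=0\), take \(\rho=0\). Otherwise let \(N_t\coloneqq\{\tau>t\}\cup A_t\in\calF_t\) be the event that the policy has not ended in rejection by date \(t\). These events decrease in \(t\), and each contains \(\{\widehat P_\tau\ge\bar P\}\). In particular,
\[
\Pp(N_t)=S(t)+a(t)\ge q .
\]

Fix \(\varepsilon>0\), and let \(t_j\coloneqq j\varepsilon\). Starting from the whole space \(D_0\), choose cutoffs \(l_j\in[-\infty,\infty)\) recursively so that
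\[
D_j\coloneqq D_{j-1}\cap\{X_{t_j}>l_j\}\qquad\text{satisfies}\qquad\Pp(D_j)=\Pp(N_{t_j})\quad\text{for }j\ge1.
\]
This is possible because \(X_{t_j}\) has no atoms. Let \(\sigma\) be the first \(t_j\), \(j\ge1\), with \(X_{t_j}\le l_j\).

\begin{claim}\label{cl:cutoffs}
For every \(t\ge0\), \(\Pp(H\le t,\,H<\sigma)\ge(2/e)\,a(t)\).
\end{claim}

We first show by induction on \(j\) that
\begin{equation}\label{eq:dominance}
\Pp(X_t>x,\,N_{t_j})\le\Pp(X_t>x,\,D_j)\qquad\text{for all }x\text{ and }t\ge t_j.
\end{equation}
This is clear for \(j=0\). For \(j\ge1\),
\[
\Pp(X_{t_j}>x,\,D_j)=\min\big\{\Pp(X_{t_j}>x,\,D_{j-1}),\ \Pp(N_{t_j})\big\}.
\]
Both terms are at least \(\Pp(X_{t_j}>x,N_{t_j})\), the first by the induction hypothesis. This proves \eqref{eq:dominance} at \(t=t_j\). For \(t=t_j+u\) with \(u>0\), the probability \(\Pp(X_t>x\mid\calF_{t_j})\) is the value at \(y=X_{t_j}\) of
\[
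\pi(y)\,\Phi\Big(\frac{y-x+u}{\sqrt u}\Big)+(1-\pi(y))\,\Phi\Big(\frac{y-x-u}{\sqrt u}\Big).
\]
This function is nonnegative and nondecreasing in \(y\), so \eqref{eq:dominance} extends to \(t>t_j\).

Let \(t_j<t<t_{j+1}\). Since \(A_t\subseteq N_{t_j}\) and \(D_j=\{\sigma>t\}\), \eqref{eq:obey} and \eqref{eq:dominance} give
\[
a(t)\le\frac{\E[(P_t-p)^+;\,\sigma>t]}{\bar P-p}\qquad\text{for every }p<\bar P.
\]
Lemma~\ref{lem:pool} proves the claim for such \(t\). Both sides of the claim are right-continuous, so it also holds at the grid dates.

\medskip
Let \(\eta\) be an independent random date with \(\Pp(\eta\le t)=a(t)/q\), and put \(\rho_\varepsilon\coloneqq\sigma\wedge\eta\).

\begin{claim}\label{cl:thin}
We have \(\Pp(\rho_\varepsilon>t)\le S(t-\varepsilon)\) for \(t\ge\varepsilon\), and \(\Pp(H\le t\wedge\rho_\varepsilon)\ge a(t)/e\) for \(t\ge0\).
\end{claim}

Let \(t_j\le t<t_{j+1}\) with \(j\ge1\), and evaluate \(S\) and \(a\) at \(t_j\). Since \(S+a\ge q\),
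\[
\Pp(\rho_\varepsilon>t)\le(S+a)\Big(1-\frac aq\Big)=S+a\Big(1-\frac{S+a}q\Big)\le S(t_j)\le S(t-\varepsilon).
\]
For the second statement, let \(\eta'\) be an independent copy of \(\eta\). Claim~\ref{cl:cutoffs} and the symmetry between \(\eta\) and \(\eta'\) give
\[
\Pp(H\le t\wedge\rho_\varepsilon)\ge\frac2e\,\E[a(t\wedge\eta)]=\frac{2q}e\,\Pp(\eta'\le t\wedge\eta)\ge\frac qe\,\Pp(\eta\wedge\eta'\le t)\ge\frac{a(t)}e .
\]

\medskip
It remains to let \(\varepsilon\downarrow0\). We use the compactness theorem of \citet{BaxterChacon}. It states that every sequence of randomized \(\F^X\)-stopping times has a subsequence \((\rho_i)\) and a randomized stopping time \(\rho_*\) with \(\E[\xi\,\phi(\rho_i)]\to\E[\xi\,\phi(\rho_*)]\) for all integrable \(\calF_\infty^X\)-measurable \(\xi\) and all \(\phi\in C([0,\infty])\). So, along a sequence \(\varepsilon\downarrow0\), the pair \((H,\rho_\varepsilon)\) converges in law on \([0,\infty]^2\) to some \((H,\rho_*)\).

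The first inequality in Claim~\ref{cl:thin} concerns an open set and the second a closed set. By the portmanteau theorem,
\[
\Pp(\rho_*>t)\le S(t-)\ \text{ for }t>0,\qquad\Pp(H\le t\wedge\rho_*)\ge a(t)/e\ \text{ for }t\ge0 .
\]
Taking limits from the right in the first inequality gives \(\Pp(\rho_*>t)\le S(t)\) for all \(t\ge0\). The rule \(\rho\coloneqq H\wedge\rho_*\) is therefore finite and has both required properties.
\end{proof}

\subsection{Proof of Corollary \ref{cor:general}}

\begin{proof}
Let \(\rho_0\) be the rule in Theorem~\ref{thm:main}. Draw an independent copy \((\tau',\widehat P')\) of \((\tau,\widehat P_\tau)\) at date zero, and put \(\rho\coloneqq\rho_0\wedge\tau'\). Then \(\Pp(\rho>t)\le\Pp(\tau>t)\). Write \(\xi\coloneqq F(\tau,\widehat P_\tau)\) and \(\xi'\coloneqq F(\tau',\widehat P')\le1\). By \eqref{eq:main}, \(U\le\tau\), and symmetry,
\[
\E[F(\rho,P_\rho)]\ge\tfrac1{32}\E[F(U,\widehat P_\tau);U\le\tau']\ge\tfrac1{32}\E[\xi\xi';\tau\le\tau']\ge\tfrac1{64}(\E[\xi])^2.\qedhere
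\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:moderate}}

\begin{proof}
Below, \(C\) denotes constants that depend only on \(M\) and \(p_0\). Under \(\Pp\), \(W_t\coloneqq X_t-\int_0^t(2P_s-1)\dd s\) is an \(\F\)-Brownian motion, and \(\mathrm dP_t=2P_t(1-P_t)\dd W_t\). Following \citet{MS} and \citet{UW}, let \(\Psi(p)\coloneqq(2p-1)\log\frac p{1-p}\), so that \(\Psi''(p)=p^{-2}(1-p)^{-2}\). Put
\[
\phi(p)\coloneqq\tfrac12\big[\Psi(p)-\Psi(p_0)-\Psi'(p_0)(p-p_0)\big].
\]
This function is convex and nonnegative. By It\^o's formula and the boundedness of \(p(1-p)\phi'(p)\), the process \(\phi(P_t)-t\) is a martingale.

Let \(\sigma\) be a stopping time of the filtration generated by the evidence and the initial draw. On \(\{\sigma\le T\}\), optional sampling and Jensen's inequality in that filtration give
\[
\E[\rho\wedge T-\rho\wedge\sigma\mid\calF_\sigma]\le\E[\phi(P_{\rho\wedge T})\mid\calF_\sigma]\le\E[\phi(P_\rho)\mid\calF_\sigma].
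\]
Let \(T\to\infty\). The Garsia--Neveu lemma \citep[VI.99]{DM} states that if a continuous adapted increasing process \(Z\) with \(Z_0=0\) satisfies \(\E[Z_\infty-Z_\sigma\mid\calF_\sigma]\le\E[\xi\mid\calF_\sigma]\) for some \(\xi\ge0\) and all stopping times \(\sigma\), then \(\E[c(Z_\infty)]\le C\,\E[c(\xi)]\). Apply it to \(Z_t=\rho\wedge t\), and then apply Jensen's inequality to the convex function \(c\circ\phi\):
\[
\E[c(\rho)]\le C\,\E[c(\phi(P_\rho))]=C\,\E[c(\phi(\widehat P_\tau))]\le C\,\E[c(\phi(P_\tau))].
\]

The function \(\phi\circ\pi\) is smooth and Lipschitz, and it vanishes at zero together with its derivative. So \(\phi(\pi(x))\le C\min\{x^2,|x|\}\). Since \(|X_t|\le2\max\{|W_t|,t\}\), it follows that \(\phi(P_\tau)\le C(W_\tau^2+\tau)\). Finally, the Burkholder--Gundy inequality for the moderately growing function \(x\mapsto c(x^2)\) gives \(\E[c(W_\tau^2)]\le C\,\E[c(\tau)]\) \citep{Burkholder}. With the doubling condition, these bounds yield \(\E[c(\rho)]\le C\,\E[c(\tau)]\).
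\end{proof}

\end{document}
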